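\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage[comma]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathsf D}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bX}{\mathbf X}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\MISE}{\mathrm{MISE}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\PI}{\mathrm{PI}}
\newcommand{\SCV}{\mathrm{SCV}}
\newcommand{\eps}{\varepsilon}

\title{A direct proof of the convergence rates of bandwidth matrix selectors
for density derivative estimation}
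\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kernel estimators of the $r$-th derivative of a $d$-variate density require a
bandwidth matrix. Chac\'on and Duong showed that its cross validation choice has relative rate
of convergence $n^{-d/(2d+4r+8)}$, and that its plug-in and smoothed cross validation choices
have rate $n^{-2/(d+2r+6)}$. This paper gives a self-contained proof of their theorem without
Kronecker calculus. In the frequency domain the bandwidth enters only through a scalar quadratic
form, and the limiting criterion is seen to be strongly convex. All three rates then follow from
this convexity and one moment bound for $U$-statistics. The argument also proves that the
selectors are consistent, which the original linearization takes for granted.
\end{abstract}

\section{Introduction}

The modes, ridges and valleys of a multivariate density are described by its derivatives.
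Estimates of these derivatives underlie the mean shift algorithm of \citet{FH75} and the feature
significance tests of \citet{DCKW08}. When they are obtained by kernel smoothing, much efficiency
can be lost by restricting the bandwidth matrix to be diagonal or scalar \citep{CDW11}. It is
therefore of interest to know how accurately a full matrix can be selected from the data.

In one dimension, relative rates of convergence were found by \citet{HM87} for cross validation
(CV), by \citet{PM90} for plug-in (PI) and by \citet{HMP92} for smoothed cross validation (SCV),
while \citet{HMW90} and \citet{Jon92} considered derivatives. Full matrices were studied for the
density itself by \citet{DH05a,DH05b} and \citet{CD10,CD11}. The result for arbitrary dimension
and derivative order is Theorem~1 of \citet{CD13}; see also the monograph \citet{CD18}.

The proof in \citet{CD13}, which is the closest earlier work, linearizes the gradient of each
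criterion at the optimal bandwidth. It then differentiates Kronecker powers of $\bH^{-1}$ and
functions of $\bH^{-1/2}$, and develops fourth order vector Taylor expansions by means of
symmetrizer and commutation matrices. The error analysis of the pilot estimators is taken from
earlier papers.

None of this is needed here. In the frequency domain every criterion is built from scalar
functions of $\bt^\top\bH\bt$, so the derivative order only contributes a weight $\|\bt\|^{2r}$
and the expansions are univariate. The gradient of the CV criterion is never computed: two
applications of Plancherel's identity take its place. SCV reduces to PI through a bound on one
sixth moment.

The tools are classical. Fourier expressions for the error go back to \citet{WL63}, and were used
for bandwidth selection by \citet{Ch91}, \citet{Wu97} and \citet{WT04}. Controlling cross
validation by high moments on a fine grid is the method of \citet{St84} and \citet{HM87}. The last
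step of the CV proof is Kolmogorov's chaining, followed by the usual slicing argument for
$M$-estimators \citep[Section~3.2]{VW96}. Apart from textbook analysis, the only result quoted
without proof is the Rosenthal--Burkholder inequality.

Section~\ref{sec:2} expresses the error of the estimator in the frequency domain.
Section~\ref{sec:3} does the same for the selectors and states the results. The assumptions and
proofs are collected in an appendix.

\section{Kernel density derivative estimation}\label{sec:2}

Let $\bX_1,\dots,\bX_n$ be independent with density $f$ on $\R^d$, and let $\F$ be the set of
symmetric positive definite $d\times d$ matrices. For $\bH\in\F$, write $|\bH|$ for the
determinant, $\|\bH\|$ for the operator norm and $\lambda_\bH$ for the least eigenvalue. Given a
spherically symmetric density $K$, put $K_\bH(\bx)=|\bH|^{-1/2}K(\bH^{-1/2}\bx)$ and
$\hat f_\bH(\bx)=n^{-1}\sum_iK_\bH(\bx-\bX_i)$. The vector $\D^{\otimes r}f$ of all $d^r$ partial
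derivatives of order $r$ is estimated by $\D^{\otimes r}\hat f_\bH$, with error
\[
\MISE_r(\bH)=\E\int\|\D^{\otimes r}\hat f_\bH(\bx)-\D^{\otimes r}f(\bx)\|^2\,d\bx .
\]
The target of bandwidth selection is the minimizer $\bH_{\MISE,r}$ of this function over $\F$.
Throughout,
\[
p=d+2r,\qquad h=n^{-1/(p+4)},\qquad g=n^{-1/(p+6)},\qquad b=m_2(K)^2/4,
\]
where $m_2(K)\bI_d$ is the covariance matrix of $K$. The letters $c,C$ denote positive constants
that do not depend on $n$ or on the bandwidth.

Let $\varphi$ be the characteristic function of $f$ and $\varphi_n$ its empirical version. That of
$K$ has the form $k(\|\bt\|^2)$, so that of $K_\bH$ is $k(\bt^\top\bH\bt)$. Define
$q=(1-k)^2$, the measures $d\mu=(2\pi)^{-d}\|\bt\|^{2r}d\bt$ and $d\nu=|\varphi|^2d\mu$, and, for
any measure $\rho$,
\[
V(\bH)=\int k(\bt^\top\bH\bt)^2d\mu,\qquad
B_\rho(\bH)=\int q(\bt^\top\bH\bt)\,d\rho,\qquad
Q_\rho(\bH)=b\int(\bt^\top\bH\bt)^2d\rho .
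\]
Since $\varphi_n$ has mean $\varphi$ and variance $(1-|\varphi|^2)/n$, Plancherel's identity gives
\begin{equation}\label{mise}
\MISE_r(\bH)=n^{-1}V(\bH)+B_\nu(\bH)-n^{-1}\int k(\bt^\top\bH\bt)^2d\nu .
\end{equation}
The usual asymptotic approximation to \eqref{mise} is $n^{-1}V+Q_\nu$.

Two descriptions of $V$ will be useful:
\begin{equation}\label{V}
V(\bH)=C\int_{\|\bth\|=1}(\bth^\top\bH\bth)^{-p/2}d\bth,\qquad
V(\bH)\asymp|\bH|^{-1/2}\lambda_\bH^{-r}.
\end{equation}
The first comes from polar coordinates. It shows that $V$ is smooth, decreasing, homogeneous of
degree $-p/2$ and \emph{convex}. For the second, substitute $\bs=\bH^{1/2}\bt$ and note that
$(\boldsymbol e^\top\bs)^2\le\lambda_\bH\,\bs^\top\bH^{-1}\bs\le\|\bs\|^2$, where
$\boldsymbol e$ is a unit eigenvector for $\lambda_\bH$.

\section{Bandwidth selection methods}\label{sec:3}

The three criteria below are those of \citet{CD13}. Their contraction
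$(\operatorname{vec}^\top\bI_{d^r})\D^{\otimes2r}$ is written here as $\Delta^r$, a power of the
Laplacian. The minimizers over $\F$ are denoted by $\hat\bH_{\CV,r}$, $\hat\bH_{\PI,r}$ and
$\hat\bH_{\SCV,r}$.

\subsection{Cross validation method}

For an even function $u$, let $U_n(u)=[n(n-1)]^{-1}\sum_{i\ne j}u(\bX_i-\bX_j)$. Then
\[
\CV_r(\bH)=n^{-1}V(\bH)+U_n(\gamma_\bH),\qquad
\gamma_\bH=(-\Delta)^r\{(1-n^{-1})K_\bH*K_\bH-2K_\bH\}.
\]
The Fourier transform of $\gamma_\bH$ is $\|\bt\|^{2r}\chi(\bt^\top\bH\bt)$, with
$\chi=q-1-k^2/n$. Hence $\E U_n(\gamma_\bH)=\int\chi(\bt^\top\bH\bt)\,d\nu$, and
$\E\,\CV_r=\MISE_r-\nu(\R^d)$ by \eqref{mise}.

\subsection{Plug-in method}

By Plancherel's identity, $Q_\nu(\bH)=b\int f\,(-\Delta)^r(\D^\top\bH\D)^2f$. Estimating this
quadratic form with a pilot kernel $L$ and pilot bandwidth $\bG$ leads to
\[
\PI_r(\bH)=n^{-1}V(\bH)+\hat Q_L(\bH),\qquad
\hat Q_L(\bH)=b\,n^{-2}\sum_{i,j=1}^n(-\Delta)^r(\D^\top\bH\D)^2L_\bG(\bX_i-\bX_j).
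\]
The theorem of \citet{CD13} refers to the asymptotically optimal pilot, for both PI and SCV. That
pilot is of order $g^2$, and its order is all that is used below.

\subsection{Smoothed cross validation method}

Here $f$ is replaced in the integrated squared bias $B_\nu$ by its pilot estimate. If $\ell$ is
the characteristic function of $L$, this means that
\[
\SCV_r(\bH)=n^{-1}V(\bH)+B_{\hat\nu}(\bH),\qquad
d\hat\nu=\ell(\bG^{1/2}\bt)^2|\varphi_n(\bt)|^2d\mu .
\]
Fourier inversion gives $Q_{\hat\nu}=\hat Q_{L*L}$, which links the last two methods.

\subsection{Convergence results}

Put $\bH=h^2\bA$ and divide each criterion by $h^4$. The term $n^{-1}V(\bH)$ becomes $V(\bA)$, and
the asymptotic MISE becomes $F_0=V+Q_\nu$, which is free of $n$. Set
\[
w_n(\bA)=V(\bA)+\min(\|\bA\|,h^{-2})^2 ,
\]
and note that $w_n\ge c$ by \eqref{V}. Call a sequence of $C^2$ functions $F_n$ on $\F$
\emph{regular with error} $\eta_n\to0$ if, for large $n$,
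\begin{enumerate}
\item[(a)] $F_n\ge c\,w_n$ on $\F$;
\item[(b)] $F_n-F_0$ and its first two derivatives are $O(\eta_n)$, uniformly on compact subsets
of $\F$.
\end{enumerate}

\begin{lemma}\label{lem:1}
Suppose that (A1), (A2) and (R) in the appendix hold.
\begin{enumerate}
\item[(i)] $F_0$ has a unique minimizer $\bA_0\in\F$. If $F_n$ is regular with error $\eta_n$, then
for large $n$ it has a unique minimizer $\bA_n=\bA_0+O(\eta_n)$, and
\begin{equation}\label{growth}
F_n(\bA)-F_n(\bA_n)\ge c\,w_n(\bA)\min(1,\|\bA-\bA_n\|^2)\qquad\text{for all }\bA\in\F.
\end{equation}
\item[(ii)] Let $\rho_n$ be finite measures with $\int\|\bt\|^6d\rho_n=O(1)$, such that the
coefficients of $Q_{\rho_n}-Q_\nu$ are $O(\eta_n)$, $\eta_n\to0$. Then
$V(\bA)+h^{-4}B_{\rho_n}(h^2\bA)$ is regular with error $\eta_n+h^2$.
\end{enumerate}
\end{lemma}

The constants in the lemma, and the value of $n$ from which it applies, depend only on the bounds
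in its hypotheses. It can thus be used for random functions, on events of probability arbitrarily
close to one, with $O_P$ in place of $O$.

The lemma covers the MISE itself. By \eqref{mise},
\begin{equation}\label{Mn}
M_n(\bA):=h^{-4}\{\MISE_r(h^2\bA)+n^{-1}\nu(\R^d)\}
=V(\bA)+h^{-4}B_\nu(h^2\bA)+h^p\!\int\{1-k(h^2\bt^\top\bA\bt)^2\}\,d\nu .
\end{equation}
The last term is nonnegative. Together with its first two derivatives it is $O(h^{p+2})$ on compact
sets, because $k(0)=1$ and $k,k',k''$ are bounded (see the appendix). So $M_n$ is regular with
error $h^2$, and
\begin{equation}\label{Hmise}
\bH_{\MISE,r}=h^2\bA_n,\qquad \bA_n=\bA_0+O(h^2).
\end{equation}
Outside the proof of Lemma~\ref{lem:1}, $\bA_n$ always denotes this matrix.

In the terminology of \citet{DH05a}, a selector $\hat\bH$ has relative rate $n^{-\alpha}$ if
$\operatorname{vec}(\hat\bH-\bH_{\MISE,r})=O_P(n^{-\alpha}\mathbf J_{d^2})
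\operatorname{vec}\bH_{\MISE,r}$, where all entries of $\mathbf J_{d^2}$ equal one. In view of
\eqref{Hmise}, this says that $h^{-2}\hat\bH-\bA_n=O_P(n^{-\alpha})$.

\begin{theorem}[\citealp{CD13}]\label{thm}
Let $d\ge1$ and $r\ge0$. Under (A1)--(A5) and the regularity conditions (R) in the appendix,
$\hat\bH_{\CV,r}$ converges to $\bH_{\MISE,r}$ at relative rate
$h^{d/2}=n^{-d/(2d+4r+8)}$, while $\hat\bH_{\PI,r}$ and $\hat\bH_{\SCV,r}$ do so at relative rate
$g^2=n^{-2/(d+2r+6)}$.
\end{theorem}

No selector is assumed to be near $\bH_{\MISE,r}$, or even of the right order. The bandwidth
condition (A3) of the original theorem is not needed for PI and SCV. For CV it is kept as a
hypothesis on the selector, and serves only to place $\hat\bH_{\CV,r}$ in
\[
\F_n=\{\bH\in\F: n^{-2}\bI_d\le\bH\le\bI_d\}
\]
with probability tending to one. The proof applies without (A3) if $\CV_r$ is minimized over
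$\F_n$, or over any compact subset of $\F_n$ that contains $\bH_{\MISE,r}$.

\appendix
\section{Appendix: proofs}

Call a function \emph{$s$-smooth} if it and its partial derivatives of order at most $s$ are
continuous and belong to $L^2\cap L^\infty$. The hypotheses are numbered as in \citet{CD13}.
\begin{enumerate}
\item[(A1)] The spherically symmetric density $K$ has finite variance and is $(2r+1)$-smooth.
\item[(A2)] The density $f$ is $(2r+6)$-smooth.
\item[(A3)] The bandwidths satisfy $\bH\to0$ and $n^{-1}|\bH|^{-1/2}(\bH^{-1})^{\otimes r}\to0$,
in probability when they are random.
\item[(A4)] The even density $L$ has covariance matrix $m_2(L)\bI_d$ and is $(2r+4)$-smooth.
\item[(A5)] The pilot $\bG$ is nonrandom and of the optimal order:
$cg^2\bI_d\le\bG\le Cg^2\bI_d$.
\end{enumerate}
The original (A5) lists only two limit conditions on $\bG$, both implied by the above; the order
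$g^2$ enters there through the choice of the optimal pilot. \citet{CD13} further assume
unspecified regularity conditions to justify their expansions. Just two are needed here:
\begin{enumerate}
\item[(R)] $\int\|\bx\|^4K(\bx)\,d\bx<\infty$ and
$\int\|\bx\|^2\|\D^{\otimes(2r+1)}K(\bx)\|^2d\bx<\infty$.
\end{enumerate}
Both are used in the original proof, where the corresponding integrals for $K*K-2K$ appear as
$\boldsymbol\mu_4(\tilde K)$ and in the variance term $\boldsymbol\Xi_2$.

We have $k(s)=\int\cos(x_1\sqrt s)K(\bx)\,d\bx$, and the first two derivatives of $\cos\sqrt s$ are
bounded on $[0,\infty)$. By (R), therefore, $k$ is $C^2$ with $k,k',k''$ bounded, $k(0)=1$ and
$k'(0)=-m_2(K)/2$. It follows that $q''=2k'^2-2(1-k)k''$ is bounded and that $|q''(s)-2b|\le Cs$.
Moreover $q(0)=q'(0)=0$, $k(s)<1$ for $s>0$, and $k(s)\to0$ as $s\to\infty$. Thus, for $s\ge0$,
\begin{equation}\label{q}
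\Big|\frac{d^i}{ds^i}\{q(s)-bs^2\}\Big|\le Cs^{3-i}\quad(i=0,1,2),\qquad q(s)\ge c\min(s,1)^2 .
\end{equation}
Note also that $\int(1+\|\bt\|^6)\,d\nu<\infty$ by (A2).

\begin{proof}[Proof of Lemma~\ref{lem:1}]
As $\varphi\ne0$ near the origin, $Q_\nu$ is a positive definite quadratic form on the symmetric
matrices. Hence $F_0$ satisfies (a) and, $V$ being convex, the Hessian of $F_0$ is bounded below by
a positive constant.

(i) Let $C_0=F_0(\bI_d)+1$, so that $F_n(\bI_d)\le C_0$ for large $n$. By \eqref{V}, the sets
$\{c\,w_n\le2C_0\}$, with $c$ from (a), lie for large $n$ in one compact convex set
$\mathcal K=\{a^{-1}\bI_d\le\bA\le a\bI_d\}$. Outside $\mathcal K$ we have
$F_n-F_n(\bI_d)\ge c\,w_n/2$. On $\mathcal K$, by (b), the Hessian of $F_n$ is bounded below by a
positive constant. So $F_n$ has a unique minimizer $\bA_n$, which is a critical point in
$\mathcal K$, and \eqref{growth} follows, by Taylor's formula in the case $\bA\in\mathcal K$.
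The same reasoning applied to $F_0$ gives $\bA_0$, and we may take $\mathcal K$ to contain it.
Finally,
\[
c\|\bA_n-\bA_0\|\le\|\nabla F_n(\bA_0)-\nabla F_n(\bA_n)\|=\|\nabla(F_n-F_0)(\bA_0)\|=O(\eta_n).
\]

(ii) By \eqref{q}, the function $\bA\mapsto h^{-4}q(h^2\bt^\top\bA\bt)-b(\bt^\top\bA\bt)^2$ and its
first two derivatives are bounded by $Ch^2\|\bt\|^6$ on compact sets. Integration against $\rho_n$
gives (b). For (a), let $\tilde\bH=\min(1,\delta/\|\bH\|)\bH$ with $\delta$ a small constant. Since
$\tilde\bH\le\bH$ and $\min(s,1)^2\ge s^2-s^3$, for large $n$
\[
B_{\rho_n}(\bH)\ge c\int\{(\bt^\top\tilde\bH\bt)^2-(\bt^\top\tilde\bH\bt)^3\}\,d\rho_n
\ge c'\|\tilde\bH\|^2-C\|\tilde\bH\|^3\ge c''\min(\|\bH\|,1)^2 .\qedhere
\]
\end{proof}

\subsection{Convergence rate for the CV bandwidth}

For a random variable $Y$ write $\|Y\|_{(m)}=(\E|Y|^m)^{1/m}$; the norms $\|\cdot\|_2$ and
$\|\cdot\|_\infty$ refer to Lebesgue measure. The Rosenthal--Burkholder inequality
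\citep[Theorem~4.1]{Pi94} states that, for $m\ge2$ and martingale differences $\xi_i$ in a
separable Hilbert space with norm $|\cdot|$,
\begin{equation}\label{RB}
\Big\|\sum_i\xi_i\Big\|_{(m)}\le C_m\Big\{\Big\|\Big(\sum_i\E_{i-1}|\xi_i|^2\Big)^{1/2}\Big\|_{(m)}
+\big\|\max_i|\xi_i|\big\|_{(m)}\Big\},
\end{equation}
where $\E_{i-1}$ is expectation given the past. The next lemma is a crude relative of the bounds
in \citet{GLZ00}.

\begin{lemma}\label{lem:2}
If $f$ is bounded, $u\in L^2\cap L^\infty$ is even and $m\ge2$, then
\[
\|U_n(u)-\E U_n(u)\|_{(m)}\le
C_m\big(n^{-1/2}\|u*f\|_2+n^{-1}\|u\|_2+n^{-2+1/m}\|u\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Put $v=u*f$, $\vartheta=\E U_n(u)$, $\bar u(\bx,\by)=u(\bx-\by)-v(\bx)-v(\by)+\vartheta$ and
$S_i(\bx)=\sum_{j<i}\bar u(\bx,\bX_j)$. Hoeffding's decomposition reads
\[
U_n(u)-\vartheta=\frac2n\sum_i\{v(\bX_i)-\vartheta\}+\frac2{n(n-1)}\sum_iS_i(\bX_i).
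\]
Since $\|v\|_\infty\le\|f\|_2\|u\|_2$, inequality \eqref{RB} bounds the first term by
$C_m(n^{-1/2}\|v\|_2+n^{-1}\|u\|_2)$. Next, $\bar u(\cdot,\by)$ has norm at most $C\|u\|_2$ in
$L^2(f)$, for every $\by$. Apply \eqref{RB} to the independent centred summands of $S_i$, first in
$L^2(f)$ and then at a fixed $\bx$:
\[
\big\|\,\|S_i\|_{L^2(f)}\big\|_{(m)}\le C_m\sqrt n\,\|u\|_2,\qquad
\|S_i(\bx)\|_{(m)}\le C_m(\sqrt n\,\|u\|_2+\|u\|_\infty).
\]
The $S_i(\bX_i)$ are martingale differences with conditional variances $\|S_i\|_{L^2(f)}^2$. So
\eqref{RB} bounds their sum by $C_m\{n\|u\|_2+n^{1/m}(\sqrt n\,\|u\|_2+\|u\|_\infty)\}$.
\end{proof}

The lemma will be applied to $u=\gamma_\bH-\gamma_{\bH'}$. If
$\lambda\bI_d\le\bH,\bH'\le\Lambda\bI_d$ and $\beta=2/(d+2)$, then
\begin{align}
\|u*f\|_2&\le C(\Lambda+n^{-1})\|\bH-\bH'\|,\label{u1}\\
\|u\|_2&\le C\lambda^{-d/4-r-1}\|\bH-\bH'\|,\label{u2}\\
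\|u\|_\infty&\le C\lambda^{-p/2-\beta}\|\bH-\bH'\|^\beta.\label{u3}
\end{align}
Indeed, with $\bH_z=z\bH+(1-z)\bH'$, the Fourier transform of $u$ is at most
\[
\|\bH-\bH'\|\,\|\bt\|^{2r+2}\int_0^1|\chi'(\bt^\top\bH_z\bt)|\,dz
\]
in modulus. For \eqref{u1}, use $|\chi'(s)|\le C(s+n^{-1})$ and (A2). For \eqref{u2}, use
$|\chi'|\le4|k'|$ and substitute $\bs=\bH_z^{1/2}\bt$. The resulting integral
$\int\|\bs\|^{4r+4}k'(\|\bs\|^2)^2d\bs$ is finite because, by (A1) and (R), the derivatives of order
$2r+1$ of $\bx K(\bx)$ are square integrable. For \eqref{u3}, observe that $|u|\ge|u(\bx)|/2$ on the
ball of radius $|u(\bx)|/(2\|\D u\|_\infty)$ about $\bx$. Hence
$\|u\|_\infty\le C\|u\|_2^\beta\|\D u\|_\infty^{1-\beta}$, and
$\|\D u\|_\infty\le C\lambda^{-(p+1)/2}$ by (A1).

Now let $\hat\bA=h^{-2}\hat\bH_{\CV,r}$, $N=d(d+1)/2$ and
\[
Z(\bA)=h^{-4}\{U_n(\gamma_{h^2\bA})-\E U_n(\gamma_{h^2\bA})\}.
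\]
Up to an additive constant, the rescaled CV criterion is $M_n+Z$. Comparing its values at
$\hat\bA$ and $\bA_n$, and using \eqref{growth} for $M_n$, we obtain
\begin{equation}\label{basic}
c\,w_n(\hat\bA)\min(1,\|\hat\bA-\bA_n\|^2)\le|Z(\hat\bA)-Z(\bA_n)|.
\end{equation}

\paragraph{Consistency.}
With probability tending to one, (A3) gives $\bH\le\bI_d$ and
$\lambda_\bH^{-1/2}\le|\bH|^{-1/2}\lambda_\bH^{-r}\le n$ at $\bH=\hat\bH_{\CV,r}$, so that
$\hat\bH_{\CV,r}\in\F_n$. Consider any $\bH=h^2\bA\in\F_n$. Then $w_n(\bA)=V(\bA)+\|\bA\|^2$, and
$V(\bH)\le C|\bH|^{-r-1/2}$ by \eqref{V}. With $\tau=1/(4r+2)$, the chain rule and \eqref{V} give
\[
\|\gamma_\bH\|_\infty\le CV(\bH),\qquad
\|\gamma_\bH\|_2\le C|\bH|^{1/4}V(\bH)\le CV(\bH)^{1-\tau}.
\]
Insert these bounds and \eqref{u1} in Lemma~\ref{lem:2}, with $\bH'=h^2\bA_n$. Since
$h^{-4}n^{-1}=h^p$, $V(\bH)=h^{-p}V(\bA)$ and $w_n(\bA_n)\le C\le C'w_n(\bA)$, we get
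\[
\|Z(\bA)-Z(\bA_n)\|_{(m)}\le C_m(n^{-1/2}+h^{p\tau})\,w_n(\bA)\qquad\text{for every }m\ge2 .
\]
Take an $n^{-a}$-net of $\F_n$ with $O(n^{aN})$ points. For a large fixed $a$, moving $\bH$ to the
nearest point of the net changes $Z$ by $o(1)$ uniformly, by \eqref{u3}, and changes $w_n$ by at
most a factor 2, by \eqref{V}. Markov's inequality with $m$ large and a union bound over the net
therefore show that
\[
\sup_{h^2\bA\in\F_n}|Z(\bA)-Z(\bA_n)|/w_n(\bA)\to0\quad\text{in probability.}
\]
By \eqref{basic}, $\hat\bA-\bA_n\to0$ in probability.

\paragraph{Rate.}
Put $\eps=h^{d/2}=n^{-d/(2p+8)}\ge n^{-1/2}$, and fix $m\ge2$ so large that $m\beta>N$ and
$n^{-1+1/m}\le\eps^2$. Let $\delta_0=\min(1,\lambda_{\bA_0}/2)$. For $\bA,\bA'$ within $\delta_0$ of
$\bA_n$, we can use \eqref{u1}--\eqref{u3} with $\lambda\asymp\Lambda\asymp h^2$, and
Lemma~\ref{lem:2} yields
\begin{equation}\label{incr}
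\|Z(\bA)-Z(\bA')\|_{(m)}\le C\big(\eps\|\bA-\bA'\|+\eps^2\|\bA-\bA'\|^\beta\big).
\end{equation}
Let $\eps\le\delta\le\delta_0$. In the ball of radius $\delta$ about $\bA_n$ choose
$2^{-i}\delta$-nets with $O(2^{iN})$ points, starting from $\{\bA_n\}$ at $i=0$, and link each
point to a nearest point of the preceding net. By \eqref{incr}, the largest increment of $Z$ along
a link of level $i$ has mean at most $C\eps\delta\,2^{i(N/m-\beta)}$. As $Z$ is continuous,
summation over $i$ gives
\[
\E\sup_{\|\bA-\bA_n\|\le\delta}|Z(\bA)-Z(\bA_n)|\le C\eps\delta .
\]
If $\delta/2<\|\hat\bA-\bA_n\|\le\delta$, then \eqref{basic} forces this supremum to be at least
$c\delta^2$, an event of probability at most $C\eps/\delta$. Adding over those
$\delta=2^{-i}\delta_0$ which exceed $R\eps$, for any $R\ge1$, we find
\[
\mathbb P(R\eps<\|\hat\bA-\bA_n\|\le\delta_0)\le C/R .
\]
Together with consistency, this proves $\hat\bA-\bA_n=O_P(\eps)$.\qed

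\subsection{Convergence rate for the PI bandwidth}

Each coefficient of $\hat Q_L-Q_\nu$ is a fixed linear combination of the differences
\[
n^{-1}u(0)+(1-n^{-1})U_n(u)-\int f\,\partial^\alpha f,\qquad
u=\partial^\alpha L_\bG,\quad|\alpha|=2r+4 .
\]
By (A4) and (A5), both $n^{-1}\|u\|_\infty$ and $n^{-1}\|u\|_2$ are
$O(n^{-1}g^{-p-4})=O(g^2)$. The function $u*f=L_\bG*\partial^\alpha f$ is bounded in $L^2$. It is
also uniformly within $O(g^2)$ of $\partial^\alpha f$, by (A2) and a second order Taylor expansion,
$L$ being even. So $\E U_n(u)=\int f\,\partial^\alpha f+O(g^2)$, and Lemma~\ref{lem:2} with $m=2$
shows that $U_n(u)$ has standard deviation $O(n^{-1/2}+g^2)=O(g^2)$. Thus, coefficient by
coefficient,
\begin{equation}\label{Qhat}
\hat Q_L-Q_\nu=O_P(g^2).
\end{equation}
Since $Q_\nu$ is positive definite, the rescaled criterion $V+\hat Q_L$ is regular with error
$g^2$, in probability. Lemma~\ref{lem:1}(i) gives $h^{-2}\hat\bH_{\PI,r}=\bA_0+O_P(g^2)$, and the
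result follows from \eqref{Hmise} because $h\le g$.\qed

\subsection{Convergence rate for the SCV bandwidth}

The kernel $L*L$ also satisfies (A4), so \eqref{Qhat} gives $Q_{\hat\nu}-Q_\nu=O_P(g^2)$. Since
$\E|\varphi_n|^2\le|\varphi|^2+n^{-1}$ and $L$ has $r+3$ square integrable derivatives, $\hat\nu$ is
finite and
\[
\E\int\|\bt\|^6d\hat\nu\le\int\|\bt\|^6d\nu+n^{-1}\int\|\bt\|^6\ell(\bG^{1/2}\bt)^2d\mu
\le C+Cn^{-1}g^{-p-6}=O(1).
\]
By Lemma~\ref{lem:1}(ii), the rescaled SCV criterion is regular with error $g^2+h^2\le2g^2$, in
probability. Lemma~\ref{lem:1}(i) and \eqref{Hmise} now give
$h^{-2}\hat\bH_{\SCV,r}-\bA_n=O_P(g^2)$, which completes the proof of Theorem~\ref{thm}.\qed

\end{document}
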